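# A short proof that the variety of commuting nilpotent triples is irreducible in sizes at most six

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic, and let $N(d,n)$ be the variety of $d$-tuples of commuting nilpotent $n\times n$ matrices over $k$.

**Theorem** (Ngo and Šivic [NŠ]).

(a) *$N(3,n)$ is irreducible for $n\le 6$.*

(b) *$N(d,n)$ is reducible for all $d,n\ge 4$.*

**Previous results.** The variety $N(2,n)$ is irreducible. This is due to Baranovsky [Bar] and Basili [Bas], with restrictions on the characteristic, and to Premet [P] in general. Part (a) was known earlier for $n\le3$ [N] and $n=4$ [Y], and $N(3,n)$ is reducible for $n\ge13$ [OCV, Theorem 7.10.5]. Jelisiejew and Keneshlou [JK] later proved that the punctual Hilbert scheme of $n\le 11$ points in $\mathbb A^3$ is irreducible in characteristic zero. That result concerns only triples with a cyclic vector.

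The only proof of (a) that I know of is the original one. It sorts triples by Jordan type and gives four separate perturbation arguments. For the type $(3,2,1)$ it shows that a map from a $22$-dimensional variety to a $21$-dimensional one is dominant. This is done by computing a fibre, separately in characteristic $2$, in characteristic $3$, and in all other characteristics.

**What is new.** This paper gives a shorter proof of (a), which is the same in every characteristic. We sort triples by the number of generators of the module they define. Three explicit one-parameter deformations then make one matrix a polynomial in the other two. The proof needs no fibre computation, no theory of commuting pairs in a centralizer, and no normal form for square-zero pencils. The proof of (b) in [NŠ] is already short, and we repeat it in §6 for completeness.

Apart from textbook algebra and geometry we use one result, which the original proof also uses.

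**Theorem on pairs** ([P, Theorem 3.7]). *$N(2,n)$ is irreducible for every $n$, in every characteristic.*

**Borrowed ideas.** The use of modules and duality for commuting matrices is standard; see [JŠ]. The matrices (2) below are the multiplication table of a cubic ring, from [DF, §15] and [GGS, §4]. Two devices used in §§4–5 also occur in [NŠ]: dividing by one of the matrices, and forcing a repeated eigenvalue in a pencil.

## 2. Good triples

A *triple* means a point $(A,B,C)$ of $N(3,n)$, acting on $V=k^n$. We write $R=k[A,B,C]$, and $\mathfrak m=(A,B,C)$ for the maximal ideal of $R$.

Consider the triples $(f(X),g(X),h(X))$, where $X$ is nilpotent and $f,g,h$ are polynomials of degree less than $n$ without constant term. They form an irreducible set, because the nilpotent matrices do. Call a triple *good* if it lies in the closure of this set. We must show that every triple is good when $n\le6$. We use three rules.

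**(G1)** *Goodness is preserved by conjugation, by transposition, and by adding a zero row and column. If $(A,B,C)$ is good, so is every triple of elements of $\mathfrak m$.*

Indeed, each of these operations is given by a polynomial map that preserves the form $(f(X),g(X),h(X))$. In particular, we may replace $A,B,C$ by any three elements of $\mathfrak m$ that generate $R$.

**(G2)** *If two of $A,B,C$ generate $R$, the triple is good.*

By the theorem on pairs, the pairs $(A,B)$ in which $A$ has a single Jordan block are dense in $N(2,n)$. For these, $B$ is a polynomial in $A$. So $(A,B,0)$ is always good, and (G1) applies.

**(G3)** *If the general member of an irreducible family of triples is good, then every member is good.*

This holds because goodness is a closed condition.

Recall also that if a commutative algebra of operators has a cyclic vector, then an operator commuting with the algebra is determined by its value on that vector. Such an operator therefore belongs to the algebra.

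## 3. Triples with a cyclic vector

**Proposition 1.** *If $n\le6$ and $V$ is a cyclic $R$-module, the triple is good.*

*Proof.* Identify $V$ with $R$. By (G2) we may assume $\dim\mathfrak m/\mathfrak m^2=3$, so that $\dim \mathfrak m^2=n-4\le2$. The condition $(aA+bB+cC)^2=0$ then consists of at most two homogeneous equations in $a,b,c$, and so has a nonzero solution. Hence we may assume $C^2=0$. In particular $\operatorname{rank}C\le n/2\le3$.

**Case 1: $\operatorname{rank}C\le2$.** The subspace $C\mathfrak m$ is properly contained in $CR$, so $CA$ and $CB$ are linearly dependent. We may therefore assume $AC=0$.

Let $I$ be the ideal $(A,C)$, and let $e=\dim R/I$. Then $1,B,\dots,B^{e-1}$ is a basis of $R/I$, and
$$B^e=A\,p(A,B)+C\,q(B)$$
for some polynomials $p,q$. Let $X$ be the linear operator on $R$ that kills $I$ and $1,B,\dots,B^{e-2}$ and sends $B^{e-1}$ to $C$. Then $XA=AX=XC=CX=0$.

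Put $B_t=B+tX$ for $t\in k$. This operator commutes with $A$ and $C$. It is nilpotent, since it agrees with $B$ on $I$ and on $R/I$. The vector $1$ is still cyclic for $(A,B_t,C)$, because the submodule it generates contains $I$ and $B_t^i(1)=B^i$ for $i<e$. Hence
$$B_t^e=A\,p(A,B_t)+C\,\bigl(t+q(B_t)\bigr),\tag{1}$$
since both sides send $1$ to $B^e+tC$.

For $t\ne-q(0)$, the element $t+q(B_t)$ is a unit of $k[B_t]$, so (1) gives $C\in k[A,B_t]$. Now apply (G2) and (G3).

**Case 2: $\operatorname{rank}C=3$.** Here $n=6$ and $\dim C\mathfrak m=2$, so $\mathfrak m^2=C\mathfrak m$ and $\mathfrak m^3=C^2\mathfrak m=0$. Thus $CA,CB$ is a basis of $\mathfrak m^2$, and $1,A,B$ is a basis of $R$ over $D=k\oplus kC$.

Write $AB=aCA+bCB$ with $a,b\in k$, and replace $A,B$ by $A-bC,\ B-aC$. Then
$$AB=0,\qquad A^2=\alpha A+\beta B,\qquad B^2=\gamma A+\delta B,\qquad\text{with }\alpha,\beta,\gamma,\delta\in kC.$$
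The product of any two of these four coefficients is zero. So the matrices of $A$ and $B$ over $D$ can be written as
$$
A=\begin{pmatrix}0&-\beta\delta&\beta\gamma\\ 1&\alpha&0\\ 0&\beta&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&\beta\gamma&-\alpha\gamma\\ 0&0&\gamma\\ 1&0&\delta\end{pmatrix}.\tag{2}
$$
These two matrices commute for *all* $\alpha,\beta,\gamma,\delta\in D$: their product in either order is the scalar $\beta\gamma$.

Replace $\beta$ by $\beta+t$ in (2), with $t\in k$, to obtain $A_t$ and $B_t$. These commute with each other and with $C$. They are nilpotent, being strictly lower triangular modulo $C$. For $t\neq0$ the entry $\beta+t$ is a unit of $D$, so the first basis vector is cyclic for $D[A_t]=k[A_t,C]$. Hence $B_t\in k[A_t,C]$. Apply (G2) and (G3). ∎

## 4. Two families of triples

**Proposition 2.** *Let $S\subseteq U\subseteq V$ be subspaces with*
$$\dim S=\dim V/U=2,\qquad \mathfrak mS=0,\qquad \mathfrak mV\subseteq U.$$
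*Let $K$ be the space of operators that kill $U$ and have image in $S$. The triple is good in each of the following cases:*

- **(I)** $B,C\in K$;
- **(II)** $n=6$, $\ \mathfrak mU\subseteq S$ *and* $C\in K$.

*Proof.* **Step 1: we may assume $\operatorname{rank}A=n-2$.** This is the largest possible rank. By (G3) it suffices to place the triple in an irreducible family, satisfying the same hypotheses, in which this rank occurs.

In case (I), choose a basis adapted to $S\subseteq U$ in which $A$ is strictly upper triangular. The first two columns and the last two rows of $A$ vanish. Every matrix of this shape annihilates $K$ on both sides, so we may let $A$ vary over all such matrices. Among them is the square of the nilpotent Jordan block of size $n$, which has rank $n-2$.

In case (II), the triple has the following form in $2\times2$ blocks:
$$
A=\begin{pmatrix}0&P&*\\0&0&Q\\0&0&0\end{pmatrix},\quad
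B=\begin{pmatrix}0&P'&*\\0&0&Q'\\0&0&0\end{pmatrix},\quad
C=\begin{pmatrix}0&0&*\\0&0&0\\0&0&0\end{pmatrix}.
$$
The only condition is $PQ'=P'Q$. It holds exactly when some plane in $k^4$ contains the image of $\binom{Q'}{Q}$ and is killed by $(P,\,-P')$. So its solutions are
$$(P,\,-P')=(M,\,0)\,g^{-1},\qquad \binom{Q'}{Q}=g\binom{0}{M'},$$
where $g\in GL_4$ and $M,M'$ are arbitrary $2\times 2$ matrices. The family is therefore irreducible. The choice $P=Q=1$, $P'=Q'=0$ gives rank $4$.

In both cases we now have $\ker A=S\subseteq U=AV$. So $A$ has two Jordan blocks, each of size at least $2$. Let $u,v$ be generators of these blocks.

**Step 2: divide by $A$.** Put $j=1$ in case (I) and $j=2$ in case (II). Then $A^jB=0$. We claim that
$$B=AY,\qquad C=A^jX$$
for some $X,Y$ commuting with $A$.

In case (I), choose $u',v'$ with $Au'=Bu$ and $Av'=Bv$. Both are killed by $A^2$, so $u\mapsto u'$, $v\mapsto v'$ defines a $k[A]$-linear map $Y$. Construct $X$ in the same way. In case (II) we have $A^3=0$, so $V$ is free on $u,v$ over $k[A]$, and $S=A^2V$. The claim follows from $BV\subseteq AV$ and $CV\subseteq A^2V$.

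**Step 3: deform.** Some combination $aX+bY$, with $(a,b)\ne(0,0)$, has a double eigenvalue $c$ on the plane $V/AV$, because the discriminant is a quadratic form in $a,b$.

We may assume $a\neq0$, and hence $a=1$. In case (I), exchange $B$ and $C$ if necessary. In case (II), $(A,AY,A^2X)$ is a triple for every $Y$ commuting with $A$. So by (G3) we may take $Y$ to have distinct eigenvalues on $V/AV$, which forces $a\ne0$.

Put $Z=X+bY-c$, and replace $C$ by
$$C+bA^{j-1}B-cA^j=A^jZ.$$
The operator $B_t=B+tZ$ commutes with $A$. It is nilpotent on $V/AV$, and hence on $V$. Finally,
$$A^jB_t=tC.$$
So for $t\neq0$ we have $C\in k[A,B_t]$, and $(A,B_t,C)$ is a good triple by (G2). Apply (G3). ∎

## 5. Proof of part (a)

We use induction on $n\le 6$. Put
$$U=\mathfrak mV,\qquad \Sigma=\{v\in V:\mathfrak mv=0\},\qquad r=\dim V/U,\qquad s=\dim\Sigma .$$
Transposition exchanges $r$ and $s$, so we may assume $r\le s$. If $r=1$, then $V$ is cyclic by Nakayama's lemma, and Proposition 1 applies. This includes $n=1$.

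Suppose some $v\in\Sigma$ lies outside $U$. A hyperplane containing $U$ but not $v$ is an invariant complement to $kv$, so the triple is good by induction and (G1).

We may therefore assume $\Sigma\subseteq U$, which gives $r+s\le n\le6$. What remains is $r=2$ and $r=s=3$.

### The case $r=2$

Let $h=\dim U/\Sigma=n-2-s$, so that $h\le2$. Consider the ideal
$$J=\{a\in\mathfrak m: aU=0\}=\{a\in\mathfrak m:aV\subseteq\Sigma\}.$$

**Claim.** $\dim\mathfrak m/J\le h$.

For $v\in V$, let $e_v:\mathfrak m\to U/\Sigma$ be the map $a\mapsto av$. The images of these maps span $U/\Sigma$, and their kernels intersect in $J$.

Suppose some $e_v$ is surjective, so that $U=\mathfrak mv+\Sigma$. Then $av\in\Sigma$ implies $aU=0$. Hence $\ker e_v=J$ and $\dim\mathfrak m/J=h$.

Otherwise $h=2$, every $e_v$ has rank at most one, and two of them have different nonzero images. Two maps of rank one with different images and different kernels have a sum of rank two. Since $e_v$ is linear in $v$, it follows that all nonzero $e_v$ have the same kernel. So $\dim\mathfrak m/J=1$, and the claim is proved.

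We now show that Proposition 2 always applies, with this $U$ and a suitable plane $S\subseteq\Sigma$.

Suppose first that $\dim\mathfrak m/(J+\mathfrak m^2)\ge2$. The claim forces $h=2$, so $n=6$ and $s=2$. It also forces $\mathfrak m^2\subseteq J$, so $\mathfrak mU\subseteq\Sigma$. As $\dim\mathfrak m/J=2$, we may assume $C\in J$. This is case (II) with $S=\Sigma$.

Otherwise one of the matrices, say $A$, generates $R/J$. Subtracting polynomials in $A$, we may assume $B,C\in J$. There are three possibilities.

- **$s=2$.** This is case (I) with $S=\Sigma$.

- **$s=3$ and $n=5$.** Here $U=\Sigma$. For $\sigma\in\Sigma^*$, the linear forms $\sigma A,\sigma B,\sigma C$ on $V/U$ make up a $3\times2$ matrix that depends linearly on $\sigma$. The $3\times 2$ matrices of rank at most one form a closed cone of codimension $2$. Since $\dim\Sigma^*=3$, some $\sigma\ne0$ gives such a matrix. After a linear change of $A,B,C$ we have $\sigma B=\sigma C=0$. This is case (I) with $S=\ker\sigma$.

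- **$s\ge3$ and $n=6$.** Here $h\le1$, so $\mathfrak mU\subseteq\Sigma$. Also $\mathfrak mU=AU\cong U/\Sigma$ has dimension $h$. If $h=0$, then $CV+\mathfrak mU=CV$ has dimension at most $2$. If $h=1$, then $B$ and $C$ induce maps between the planes $V/U$ and $\Sigma/\mathfrak mU$. Some nontrivial combination of these maps is singular, and we may assume it is the one induced by $C$. Either way, $CV+\mathfrak mU$ lies in a plane $S\subseteq\Sigma$. This is case (II).

All triples with $\min(r,s)\le2$ are now known to be good.

### The case $r=s=3$

Here $n=6$ and $U=\Sigma$. In $3\times3$ blocks,
$$A=\begin{pmatrix}0&A'\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0&B'\\0&0\end{pmatrix},\qquad C=\begin{pmatrix}0&C'\\0&0\end{pmatrix},$$
and every choice of $A',B',C'$ gives a triple. By (G3) we may assume that $A'$ is invertible, and after conjugation that $A'=1$.

Some nontrivial combination of $B'$ and $C'$ has zero discriminant, so we may assume that $C'$ has a repeated eigenvalue. Its Jordan form then shows that $C'$ commutes with a nonzero nilpotent matrix $Z$. Put
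$$B_t=B+t\begin{pmatrix}Z&0\\0&Z\end{pmatrix}.$$
Then $(A,B_t,C)$ is a triple. For $t\ne0$ the space $AV+B_tV$ properly contains $\Sigma$, so this triple has $r\le2$ and is good. By (G3), $(A,B,C)$ is good. ∎

## 6. Proof of part (b), after [NŠ]

Let $A$ be nilpotent with Jordan blocks of sizes $n-2$ and $2$, and let $K=\{Z:AZ=ZA=0\}$. Then $\dim K=4$, and $K^2=0$ because $\ker A\subseteq AV$. Moreover $k[A]\cap K=kA^{n-3}$.

So $k[A]+K$ is a commutative algebra of dimension $(n-2)+3=n+1$. It is generated by four nilpotent matrices, namely $A$ and three elements of $K$. Adding zero matrices if $d>4$, we see that the tuples generating an algebra of dimension greater than $n$ form a nonempty open subset of $N(d,n)$.

The tuples whose first matrix has a single Jordan block also form a nonempty open subset, and they generate algebras of dimension exactly $n$. The two subsets are disjoint, so $N(d,n)$ is reducible. ∎
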